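\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\ldeg}{ldeg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title[Coordinatization without Idempotents]
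{Coordinatization of Jordan Algebras and Their Homomorphisms without Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a unital Jordan algebra over a field of characteristic not $2$, and suppose that no simple quotient of $J$ has degree at most $3$. We prove that $J$ is special, that $J\cong H(A,*)$ for a unique unital associative algebra with involution, and that every Jordan homomorphism from $J$ into an associative algebra extends uniquely to $A$. This removes the idempotents from Jacobson's coordinatization theorem. No primeness, nondegeneracy or finiteness condition is imposed, and the bound on the degree is sharp. The proof rests on an orthogonality theorem valid in all Jordan algebras: each element that vanishes in the special universal envelope annihilates the ideal generated by the values of an explicit polynomial that is nonzero on symmetric $4\times4$ matrices. We give applications to prime algebras, bimodules, finite presentations and superalgebras.
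\end{abstract}

\maketitle

\section{Introduction}

All algebras are taken over a field $\F$ with $\operatorname{char}\F\ne2$. In a Jordan algebra with product $a\cdot b$ we put $a\circ b=2\,a\cdot b$. Thus $a\circ b=ab+ba$ in the Jordan algebra $A^{(+)}$ of an associative algebra $A$. A Jordan algebra is \emph{special} if it embeds in some $A^{(+)}$. It is \emph{hermitian} if it is isomorphic to the algebra $H(A,*)$ of all symmetric elements of an associative algebra with involution.

The \emph{special universal envelope} $\U(J)$ of a Jordan algebra $J$ is the quotient of $T^+(J)=\bigoplus_{n\ge1}J^{\otimes n}$ by the ideal generated by the elements $a\otimes b+b\otimes a-a\circ b$. Reversal of tensors induces an involution, and there is a canonical map
$$\iota\colon J\to H(\U(J),*).$$
If $J$ is unital, then $\iota(1)$ is the identity of $\U(J)$. Two basic questions of Jordan theory are questions about this envelope. The algebra $J$ is special exactly when $\iota$ is injective. All Jordan homomorphisms from $H(A,*)$ into associative algebras extend uniquely to $A$ exactly when the natural map $\U(H(A,*))\to A$ is an isomorphism.

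The classical answers require $n$ connected orthogonal idempotents with sum $1$, and they come at three levels. For $n\ge2$, Jordan homomorphisms from an $n\times n$ matrix algebra are sums of a homomorphism and an antihomomorphism \cite{JR50}. For $n\ge3$, Jordan homomorphisms from $H(A,*)$ extend to $A$ \cite{JR52,Mar67}. For $n\ge4$, Jacobson's coordinatization theorem \cite[Chapter~III]{Jac68} says that an abstract Jordan algebra is hermitian. The idempotents force all simple quotients to have degree at least $n$, and one may ask whether this much weaker condition suffices. At the first level it does: Bre\v{s}ar and Zelmanov \cite{BZ} proved this for surjective maps, and Cao \cite[Theorem~C]{Cao} proved it in general. Our main result is that it also suffices at the third level, where no associative algebra is given in advance.

The closest earlier work without idempotents is Zelmanov's classification of simple and of prime nondegenerate Jordan algebras \cite{Zel79,Zel83}. For a general Jordan algebra it gives information modulo a radical. His tetrad-eating ideals do apply in the presence of a radical, but to algebras already known to be special or quotients of special algebras. They were used for extension theorems by McCrimmon \cite{McC89} and by Bre\v{s}ar and Zelmanov \cite{BZ}; see the survey \cite{BZsurvey}. More recently, Shestakov and Zelmanov \cite{SZ26} classified the simple unital Jordan superalgebras of characteristic zero that lie outside a certain proper variety. As far as we know, it has not been shown before that a lower bound on the degrees of the simple quotients forces a unital Jordan algebra to be special.

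To state the results we need some notation. Let $S$ be a simple unital Jordan algebra with centre $Z$. If $\dim_ZS<\infty$, the \emph{degree} $\deg S$ is the degree of its generic minimal polynomial. The algebra of a symmetric bilinear form on an infinite-dimensional $Z$-space has degree $2$, and in all other cases we put $\deg S=\infty$. So the algebras of degree at most $3$ are the fields, the algebras of bilinear forms, and the cubic algebras of dimensions $6$, $9$, $15$ and $27$ over their centres. For a unital Jordan algebra $J$ and a unital associative algebra with involution $(A,*)$, define the \emph{lower degrees}
$$\ldeg J=\inf_I\deg J/I,\qquad \ldeg(A,*)=\inf_P\deg H(A/P,*),$$
where $I$ runs over the maximal ideals of $J$ and $P$ over the maximal $*$-ideals of $A$. The algebras $H(A/P,*)$ are simple by theorems of Herstein \cite{Her69}.

Let $\Lambda=\F[s+t,st]$ be the ring of symmetric polynomials in $s,t$. An element $x$ of a Jordan algebra $J$ makes $J$ a $\Lambda$-module through the commuting operators
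\begin{equation}\label{eq:action}
(s+t)\,a=x\circ a,\qquad (st)\,a=\tfrac12\bigl(x\circ(x\circ a)-x^2\circ a\bigr).
\end{equation}
In an associative algebra, $s$ and $t$ stand for left and right multiplication by $x$. If a Jordan polynomial $f(x,y_1,y_2,\dots)$ is linear in each $y_r$, a symmetric polynomial in $s_r,t_r$ acts on $f$ by applying the corresponding operator to the argument $y_r$. Put
\begin{align*}
\delta_3&=(s_1-t_1)^2(s_2-t_2)^2(s_1+t_1-s_2-t_2),\\
\delta_4&=(s_1-t_1)^2(s_3-t_3)^2(s_1-s_3)(s_1-t_3)(t_1-s_3)(t_1-t_3).
\end{align*}
Then $\delta_d$ vanishes at every point with fewer than $d$ distinct coordinates. For $d\in\{3,4\}$ and $N\ge1$, define the Jordan polynomial
$$q_{d,N}(x,y_1,y_2,y_3)=\delta_d^{\,N}\bigl((y_1\circ y_2)\circ y_3\bigr).$$
Let $Q_{d,N}(J)$ be the ideal generated by the values on $J$ of $q_{d,N}$ and of its partial linearizations. Its formation commutes with field extensions, and over an infinite field the linearizations are redundant. We shall see that $Q_{d,N}$ vanishes on a simple unital algebra exactly when the degree is less than $d$.

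Our first theorem places no hypothesis on the algebra.

\begin{mainA}
Let $J$ be a Jordan algebra, not necessarily unital.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $k\in\ker\iota$ and $I$ is the ideal generated by $k$, then $I\circ Q_{4,N}(J)=0$ for some $N$.
\item If $h\in H(\U(J),*)$, then $\iota(Q_{3,N}(J))\circ h\subseteq\iota(J)$ for some $N$.
\end{enumerate}
\end{mainA}

The new assertion is part (1). Part (2) is a form of Zelmanov's tetrad-eating phenomenon, which our method also yields. For unital algebras we obtain the following coordinatization theorem, together with its sharpness.

\begin{mainB}
For a unital Jordan algebra $J$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $J$ has no simple quotient of degree at most $3$.
\item For every unital homomorphism $J\to J'$ of Jordan algebras, the map $\iota\colon J'\to H(\U(J'),*)$ is an isomorphism.
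\end{enumerate}
In particular, every unital Jordan algebra without simple quotients of degree at most $3$ is special and hermitian.
\end{mainB}

For example, a Jordan algebra is hermitian as soon as it shares its identity with a simple subalgebra of degree at least $4$. When the subalgebra consists of the symmetric $n\times n$ matrices, this is the situation of Jacobson's theorem. It may now equally well be a division algebra, or $A^{(+)}$ for a Weyl algebra $A$ of characteristic zero. The third theorem determines the homomorphisms.

\begin{mainC}
Let $(A,*)$ be a unital associative algebra with involution and $\ldeg(A,*)\ge3$. Then every Jordan homomorphism from $H(A,*)$ to an associative algebra extends uniquely to a homomorphism on $A$. Moreover, $(A,*)\mapsto H(A,*)$ is an equivalence from the category of unital associative algebras with involution of lower degree at least $4$ to the category of unital Jordan algebras of lower degree at least $4$.
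\end{mainC}

The extension statement is essentially accessible through \cite{McC89}, and we include a short proof. The equivalence of categories depends on Theorem~B.

The idea of the proof is to let one free variable $x$ supply the missing idempotents. The Jordan polynomials that are multilinear in the other variables form a finitely generated module over a polynomial ring. Near a maximal ideal, this module is seen in finite-dimensional algebras in which $x$ has spectral idempotents and the other variables lie in Peirce spaces. A lemma on triangulations of coloured polygons shows that Peirce elements involving four different idempotents behave as they would in an associative algebra. The Nullstellensatz then turns these local statements into identities of all Jordan algebras. Relating special identities to the spectrum of a single element goes back to Zelmanov's work on primitive algebras \cite{Zel79}; compare \cite[Section~3]{SZ26}. The passage from values of a polynomial to the ideal they generate is a Jordan analogue of the Lie ideal argument in \cite[Section~7]{Cao}. Theorem~A uses no structure theory. Zelmanov's classification enters only to express the condition $J=Q_{d,N}(J)$ in terms of degrees.

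Section~\ref{sec:peirce} treats algebras with idempotents, and Section~\ref{sec:generic} transfers the results to free algebras. Theorem~A is proved in Section~\ref{sec:orth}, and Theorems~B and~C in Section~\ref{sec:unital}. Applications are collected in Section~\ref{sec:cons}.

\section{Coloured polygons and Peirce identities}\label{sec:peirce}

We begin with the combinatorial part of the argument. Consider a convex polygon whose vertices are coloured. A triangulation by diagonals is \emph{proper} if every diagonal joins vertices of different colours. There is no condition on the sides. A \emph{flip} replaces the common diagonal of two adjacent triangles by the other diagonal of their union.

\begin{lemma}\label{lem:polygon}
If at least three colours occur, then a proper triangulation exists. If at least four colours occur, then any two proper triangulations are connected by flips through proper triangulations.
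\end{lemma}

\begin{proof}
We use induction on the number of vertices. Suppose first that some vertex $v$ is the only one of its colour. The fan at $v$, consisting of all diagonals from $v$, is proper. In any other proper triangulation, some triangle at $v$ has a diagonal as its opposite side. Flipping this diagonal preserves properness and increases the number of diagonals at $v$. Both assertions follow in this case.

Now suppose that every colour occurs at least twice. Call a vertex \emph{removable} if its two neighbours have different colours. Without removable vertices there would be at most two colours. Cutting off a removable vertex leaves a polygon with the same colours, so the first assertion follows by induction.

Assume that there are at least four colours, and hence at least eight vertices. For a removable vertex $v$, let $\mathcal T_v$ be the set of proper triangulations in which the neighbours of $v$ are joined. Every triangulation has an ear, so these sets cover all proper triangulations. Each $\mathcal T_v$ is connected by induction. If $v,v'$ are removable and not adjacent, then cutting off both leaves at least three colours, whence $\mathcal T_v\cap\mathcal T_{v'}\ne\varnothing$.

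It remains to link two adjacent removable vertices $v,v+1$ by a chain of removable vertices in which consecutive terms are not adjacent. The removable vertices cannot all lie among three consecutive vertices $w-1,w,w+1$. Otherwise the colours along the boundary with $w$ omitted would be $2$-periodic, giving at most three colours in all. If some removable vertex lies outside $\{v-1,v,v+1,v+2\}$, it is adjacent to neither $v$ nor $v+1$, and we are done. If not, all four of these vertices are removable, and $v,\,v+2,\,v-1,\,v+1$ is a suitable chain.
\end{proof}

For the rest of this section, $J$ is a unital Jordan algebra with finitely many orthogonal idempotents $e_i$ whose sum is $1$. We call the indices \emph{colours}. Write $J_{ij}=J_{ji}$ for the Peirce spaces and $a_{ij}$ for the component of $a$ in $J_{ij}$. The Peirce rules \cite[Chapter~III]{Jac68} are
$$J_{ij}\circ J_{jk}\subseteq J_{ik}\quad(i\ne k),\qquad J_{ij}\circ J_{ij}\subseteq J_{ii}+J_{jj},$$
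and $J_{ij}\circ J_{kl}=0$ if $\{i,j\}\cap\{k,l\}=\varnothing$. For a single idempotent $e$, we write $J=J_1\oplus W\oplus J_0$, where $W$ is the $\frac12$-eigenspace, and we denote components in $J_\nu$ by the subscript $\nu$. The following identities are standard.

\begin{lemma}\label{lem:identities}
Let $\nu\in\{0,1\}$, $a,a'\in J_\nu$, $b\in J_{1-\nu}$ and $m,m'\in W$. Then
\begin{align}
(a\circ a')\circ m&=a\circ(a'\circ m)+a'\circ(a\circ m),\label{P1}\\
a\circ(b\circ m)&=b\circ(a\circ m),\label{P2}\\
\bigl((a\circ m)\circ m'\bigr)_{1-\nu}&=\bigl(m\circ(a\circ m')\bigr)_{1-\nu},\label{P3}\\
a\circ(m\circ m')&=\bigl((a\circ m)\circ m'+m\circ(a\circ m')\bigr)_\nu.\label{P4}
\end{align}
\end{lemma}

\begin{proof}
Replacing $e$ by $1-e$ if necessary, assume $\nu=1$. With the Jordan product written as juxtaposition, the linearized Jordan identity reads
\begin{equation}\label{eq:lin}
((xy)w)z+((xz)w)y+((yz)w)x=(xy)(wz)+(xz)(wy)+(yz)(wx).
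\end{equation}
The substitutions $(x,y,z,w)=(a,a',m,e)$ and $(a,b,m,e)$ give \eqref{P1} and \eqref{P2}. The two Peirce components of the substitution $(a,m,e,m')$ give \eqref{P3} and \eqref{P4}.
\end{proof}

A \emph{path} consists of colours $c_0,\dots,c_n$ and elements $a_r\in J_{c_{r-1}c_r}$ for $1\le r\le n$. Its polygon has vertices $0,\dots,n$, the vertex $r$ having colour $c_r$. Triangulations correspond to bracketings of $a_1\circ\dots\circ a_n$, with the chord from $r$ to $r'>r$ corresponding to the partial product of $a_{r+1},\dots,a_{r'}$. In a proper triangulation, the partial product belonging to such a diagonal lies in $J_{c_rc_{r'}}$, by the Peirce rules. The \emph{value} of the path with respect to a proper triangulation is the component in $J_{c_0c_n}$ of the full product.

\begin{lemma}\label{lem:value}
If a path has at least four colours, then its value does not depend on the proper triangulation.
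\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polygon}, it suffices to consider one flip. We must therefore show that
$$\bigl((a\circ b)\circ c\bigr)_{hk}=\bigl(a\circ(b\circ c)\bigr)_{hk}$$
for $a\in J_{hi}$, $b\in J_{ij}$, $c\in J_{jk}$ with $h\ne j$ and $i\ne k$. If $h=k$, this is \eqref{P3} for $e=e_h$. Let $h\ne k$. If $j\ne k$, then \eqref{P1} for $e=e_k$ shows that the difference of the two sides is $b\circ(a\circ c)$. For $i\ne j$ we have $a\circ c=0$. For $i=j$ we have $a\circ c\in J_{hk}$ and $b\in J_{ii}$ with $i\notin\{h,k\}$. So the difference vanishes. The case $h\ne i$ is symmetric. In the remaining case $h=i$ and $j=k$, and \eqref{P2} applies.
\end{proof}

Denote this value by $\val(a_1,\dots,a_n)$, the colours being understood. Define a linear map $\ev\colon T^+(J)\to J$ by
$$\ev(a_1\otimes\dots\otimes a_n)=\sum\val\bigl((a_1)_{c_0c_1},\dots,(a_n)_{c_{n-1}c_n}\bigr),$$
where the sum is over all sequences $c_0,\dots,c_n$ containing at least four colours. For a Jordan polynomial $f$, let $\bar f$ be its image in the free associative algebra. Given $z_r\in J$, let $\bar f[z_1,\dots,z_n]$ be the result of substituting them into $\bar f$ in the tensor algebra. We omit tensor signs in words, and $w^*$ denotes the reverse of a word $w$.

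\begin{proposition}\label{prop:four}
Let $z_r\in J_{i_rj_r}$ for $1\le r\le n$, and suppose that the list $i_1,j_1,\dots,i_n,j_n$ contains at least four colours. Then
$$\ev\bigl(\bar f[z_1,\dots,z_n]\bigr)=2f(z_1,\dots,z_n)$$
for every multilinear Jordan polynomial $f$.
\end{proposition}

\begin{proof}
We may assume that $f$ is a monomial in the product $\circ$ and that all $z_r$ are nonzero. For a word containing every $z_r$, a colour sequence in which all components are nonzero contains all colours of the list. Thus the restriction on the number of colours in the definition of $\ev$ is automatic. The \emph{multiplicity} of a colour is the number of its occurrences in the list. We argue by induction on $n$, noting that $n\ge2$.

\smallskip
\noindent\textit{Case 1: some colour $k$ has multiplicity $1$ or $2$.}
Decompose $J$ relative to $e=e_k$. If one $z_r$ lies in $J_1$, the others lie in $J_0$, and both sides vanish. Otherwise one or two of the $z_r$ lie in $W$, and the rest lie in $J_0$.

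Let $u,v,w$ denote possibly empty words in elements of $J_0$, and let $m,m'\in W$. Put $\epsilon(u)=1$ if $u$ is empty and $\epsilon(u)=0$ otherwise. For $u=a_1\cdots a_l$, put $u\act m=a_1\circ(a_2\circ\cdots(a_l\circ m))$. Define linear maps on words with one and two letters from $W$, respectively, by
\begin{align*}
\lambda(umv)&=\epsilon(v)\,u\act m,\\
\mu(umwm'v)&=\epsilon(w)\bigl((u\act m)\circ(v^*\act m')\bigr)_0
+\epsilon(u)\epsilon(v)\bigl(m\circ(w\act m')\bigr)_1 .
\end{align*}
Let $\omega$ be a word in which each $z_r$ occurs once. In a contributing path, each letter from $W$ has exactly one end of colour $k$, and the other letters have none. With one letter from $W$, the colour $k$ therefore occurs only at the vertex $0$ or only at the vertex $n$. With two such letters, either they are adjacent and $k$ occurs only between them, or $k$ occurs exactly at the vertices $0$ and $n$. In each case the fan at a vertex of colour $k$ is proper. Computing with this fan and summing over the other colours gives
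$$\ev(\omega)=\lambda(\omega)+\lambda(\omega^*)\qquad\text{or}\qquad\ev(\omega)=\mu(\omega),$$
according as there are one or two letters from $W$.

For a submonomial $g$ of $f$, write simply $g$ for its value in $J$ and $\bar g$ for its expansion in $T^+(J)$, so that $\bar g^*=\bar g$. If $g$ has no letter from $W$, then $\bar g\act m=g\circ m$ by \eqref{P1} and induction. It follows, again by induction, that $\lambda(\bar g)=g$ if $g$ has one letter from $W$. This settles the case of one letter.

We claim that $\mu(\bar g)=2g$ if $g=g_1\circ g_2$ has two letters from $W$. If $g_1$ has none, then \eqref{P4} and $J_0\circ J_1=0$ give
$$\mu(\bar g_1\omega+\omega\bar g_1)=g_1\circ\mu(\omega)$$
for every word $\omega$ with two such letters, and the claim follows by induction. The same applies if $g_2$ has none. If $\omega,\omega'$ have one letter from $W$ each, repeated use of \eqref{P3} gives
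$$\mu(\omega\omega')=\bigl(\lambda(\omega)\circ\lambda(\omega'^*)\bigr)_0+\bigl(\lambda(\omega^*)\circ\lambda(\omega')\bigr)_1 .$$
Hence, if $g_1$ and $g_2$ have one such letter each, then $\mu(\bar g_1\bar g_2)=\mu(\bar g_2\bar g_1)=g_1\circ g_2$. This proves the claim and completes Case 1.

\smallskip
\noindent\textit{Case 2: every colour in the list has multiplicity at least $3$.}
After renumbering, $f(z_1,\dots,z_n)=f'(a\circ b,z_3,\dots,z_n)$ for a monomial $f'$, where $a=z_1$ and $b=z_2$. Replacing $a,b$ by a nonzero Peirce component of $a\circ b$ lowers one multiplicity by $2$ and leaves the others unchanged. No colour is lost, so the induction hypothesis applies to $f'$. It remains to show that
\begin{equation}\label{eq:contract}
\ev(uabv)+\ev(ubav)=\ev\bigl(u(a\circ b)v\bigr)
\end{equation}
whenever the words $u,v$ together consist of $z_3,\dots,z_n$.

Fix the colours along $u$ and $v$, with $u$ ending at $i$ and $v$ starting at $j$. The Peirce rules give
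$$(a\circ b)_{ij}=\sum_k(a_{ik}\circ b_{kj}+b_{ik}\circ a_{kj})\quad(i\ne j),\qquad
(a\circ b)_{ii}=\sum_k(a_{ik}\circ b_{ik})_{ii}.$$
We compare the two sides of \eqref{eq:contract} for a fixed $k$, discarding terms in which a component of some $z_r$ is zero. By the assumption on multiplicities, the shorter path still has at least four colours. If $i\ne j$, a proper triangulation of the shorter polygon extends to one of the longer polygon by attaching a triangle. The corresponding terms are then equal.

Let $i=j$, so that $a,b\in J_{ik}$. We need
\begin{equation}\label{eq:loop}
\val(u,a,b,v)+\val(u,b,a,v)=\val\bigl(u,(a\circ b)_{ii},v\bigr).
\end{equation}
Walk around the shorter polygon, starting from the side carrying $(a\circ b)_{ii}$, until the first vertex with a colour $l\notin\{i,k\}$ is reached. Form the triangle on that side with this apex. The piece already traversed is either a side or a polygon in which the apex is the only vertex of colour $l$, and in the latter case we use the fan at the apex. The other piece contains the colour $i$ and all colours outside $\{i,k\}$. It thus has at least three colours, and Lemma~\ref{lem:polygon} applies.

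We obtain a proper triangulation in which $(a\circ b)_{ii}$ is multiplied by a partial product $m\in J_{il}$. By \eqref{P1} for $e=e_l$,
$$(a\circ b)_{ii}\circ m=(a\circ b)\circ m=a\circ(b\circ m)+b\circ(a\circ m).$$
The two summands give bracketings of the two longer paths. Both are proper, since the one new diagonal joins the colours $k$ and $l$. This proves \eqref{eq:loop}.
\end{proof}

The corresponding statement for three colours is much easier.

\begin{proposition}\label{prop:three}
Suppose that $J=H(A,*)$ for a unital associative algebra $A$. Let $z_r\in J_{i_rj_r}$, where at least three colours occur. Then $z_1\cdots z_n+z_n\cdots z_1$ is a linear combination of Jordan products in which each $z_r$ occurs once and the other factors are among the $e_i$.
\end{proposition}

\begin{proof}
The element is a sum of terms $w+w^*$ with $w=e_{c_0}z_1e_{c_1}\cdots z_ne_{c_n}$. If $w\ne0$, then $z_1,\dots,z_n$ is a path with colours $c_0,\dots,c_n$, and it has a proper triangulation. For $a\in J_{hi}$ and $b\in J_{ij}$ we have
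$$e_h(a\circ b)e_j=\begin{cases}e_hae_ibe_j,&h\ne j,\\ e_hae_ibe_h+(e_hae_ibe_h)^*,&h=j\ne i.\end{cases}$$
The first formula applies at every diagonal. One of the two applies at the last multiplication, since no triangle of the triangulation has a single colour. Hence the value of the path is $w+w^*$. Finally, Peirce projections are polynomials in Jordan multiplications by the $e_i$.
\end{proof}

\section{The generic Peirce decomposition}\label{sec:generic}

In this section $\F$ is algebraically closed. Let $\cJ$ and $\cA$ be the free unital Jordan and associative algebras on $x,z_1,\dots,z_n$, and give $\cA$ the reversal involution. For $S\subseteq[n]=\{1,\dots,n\}$, let $\cJ_S$ and $\cA_S$ be the spans of the monomials of degree $1$ in $z_r$ for $r\in S$, of degree $0$ in the other $z_r$, and of any degree in $x$. Substitution in the variables $z_r$, as in the Introduction, makes them modules over
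$$R_S=\F[\,s_r+t_r,\ s_rt_r\mid r\in S\,].$$
The map $f\mapsto\bar f$ and the involution are $R_S$-linear. The action \eqref{eq:action} of $\Lambda$ on the whole algebra will be called the \emph{outer} action. It commutes with the action of $R_S$.

We use Macdonald's theorem \cite[Chapter~I]{Jac68}: if $f$ is a Jordan polynomial in three variables, of degree at most $1$ in one of them, and $\bar f=0$, then $f=0$. In particular, the outer action of an element of $\Lambda$ can be identified by computing in an associative algebra. For example, $p(s)+p(t)$ acts as $a\mapsto p(x)\circ a$ for every polynomial $p$.

\begin{lemma}\label{lem:fg}
For $S\ne\varnothing$, the $R_S$-modules $\cA_S$ and $\cJ_S$ are finitely generated.
\end{lemma}

\begin{proof}
Let $m=|S|$. The words $x^{k_0}z_{r_1}x^{k_1}\cdots z_{r_m}x^{k_m}$ with a fixed order of the $z_r$ span a copy of $\F[\tau_0,\dots,\tau_m]$. The factor of $R_S$ indexed by $r_j$ acts through the symmetric polynomials in $\tau_{j-1},\tau_j$. Every $\tau_j$ is thus integral over $R_S$, so $\cA_S$ is finitely generated. If $m\le2$, then $\cJ_S$ embeds in $\cA_S$ by Macdonald's theorem and is finitely generated too.

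Let $m\ge3$. In a monomial of $\cJ_S$, a minimal submonomial containing at least two of the $z_r$ contains exactly two, say $z_i$ and $z_j$. Hence $\cJ_S$ is spanned by composites $f(g)$, where $g\in\cJ_{\{i,j\}}$ is substituted for one variable $z$ of a polynomial $f$ that is multilinear in $m-1$ variables besides $x$. Fix $i,j$. By induction, choose finitely many module generators $f_\alpha$ and $g_\beta$ for the two kinds of polynomials. The action of $\Lambda$ on the variable $z$ of $f$ becomes the outer action on $g$, which preserves $\cJ_{\{i,j\}}$. Therefore every $f(g)$ is an $R_{S\setminus\{i,j\}}$-linear combination of elements $f_\alpha(g')$ with $g'\in\cJ_{\{i,j\}}$. It is then an $R_S$-linear combination of the $f_\alpha(g_\beta)$.
\end{proof}

Put $R=R_{[n]}$. Every maximal ideal $\m$ of $R$ consists of the polynomials vanishing at some point $(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)\in\F^{2n}$. The next lemma realizes the coordinates of this point as colours.

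\begin{lemma}\label{lem:test}
Let $\m$ be as above and let $\ell\ge1$. There is an ideal $I$ of $\cJ$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $I\cap\cJ_{[n]}\subseteq\m^\ell\cJ_{[n]}$.
\item In $J=\cJ/I$ there are orthogonal idempotents $e_\gamma\in\F[x]$ with sum $1$, indexed by a finite subset of $\F$ containing all $\alpha_r,\beta_r$, such that $x\in\sum_\gamma J_{\gamma\gamma}$ and $z_r\in J_{\alpha_r\beta_r}$.
\end{enumerate}
The same holds for a $*$-ideal $I$ of $\cA$, with $\cA_{[n]}$ in place of $\cJ_{[n]}$ and $J=H(\cA/I,*)$.
\end{lemma}

\begin{proof}
Let $\m_r\subset\Lambda$ be the maximal ideal of the point $(\alpha_r,\beta_r)$. Regarding it as an ideal of $R_{\{r\}}$, put $I_S=\sum_{r\in S}\m_r^\ell\cJ_S$ for $S\ne\varnothing$. By Lemma~\ref{lem:fg}, the spaces $\cJ_S/I_S$ are finite-dimensional. Their common annihilator $\mathfrak b\subseteq\Lambda$ for the outer action therefore has finite codimension. So does the ideal $\mathfrak b\F[s,t]$ of $\F[s,t]$, which consequently contains $p(s)$ for a nonzero polynomial $p$. We may assume that all $\alpha_r,\beta_r$ are roots of $p$. Symmetrization $\F[s,t]\to\Lambda$ is $\Lambda$-linear, so $p_1(s)+p_1(t)\in\mathfrak b$ for every multiple $p_1$ of $p$. In other words, $p_1(x)\circ\cJ_S\subseteq I_S$.

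Put $I_\varnothing=p(x)\F[x]$. Then $I_S\circ\cJ_T\subseteq I_{S\cup T}$ for all disjoint $S,T$. Let $I$ be the sum of all $I_S$ and the span of all monomials of degree at least $2$ in some $z_r$. This is an ideal, and it satisfies (1).

In $J$, the element $x$ generates a copy of $\F[x]/(p(x))$. Its primitive idempotents are $e_\gamma=p_\gamma(x)$, where $\gamma$ runs over the roots of $p$, and $p_\gamma$ equals $1$ at $\gamma$ and $0$ at the other roots. We have $x=\sum_\gamma x\cdot e_\gamma\in\sum_\gamma J_{\gamma\gamma}$. The Peirce projection onto $J_{\alpha\beta}$ is the outer action of
$$\pi_{\alpha\beta}=p_\alpha(s)p_\beta(t)+p_\beta(s)p_\alpha(t)\quad(\alpha\ne\beta),\qquad
\pi_{\alpha\alpha}=p_\alpha(s)p_\alpha(t).$$
The polynomial $\pi_{\alpha_r\beta_r}$ has value $1$ at $(\alpha_r,\beta_r)$, so it is invertible modulo $\m_r^\ell$. Since $\m_r^\ell z_r=0$ in $J$, we get $z_r\in\pi_{\alpha_r\beta_r}J=J_{\alpha_r\beta_r}$.

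For $\cA$, put $I_S=\sum_{r\in S}\m_r^\ell\cA_S$. Choose $p$, again vanishing at all $\alpha_r,\beta_r$, so that left and right multiplication by $p(x)$ annihilate the finite-dimensional spaces $\cA_S/I_S$. The same construction gives a $*$-ideal, and the rest of the proof is unchanged.
\end{proof}

Let $\cH$ be the module of symmetric elements of $\cA_{[n]}$. We can now locate the supports of the kernel and the cokernel of
$$\theta\colon\cJ_{[n]}\to\cH,\qquad f\mapsto\bar f.$$

\begin{theorem}\label{thm:generic}
Let $\delta\in R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\delta$ vanishes at all points of $\F^{2n}$ with at most three distinct coordinates, then a power of $\delta$ annihilates $\ker\theta$.
\item If $\delta$ vanishes at all points of $\F^{2n}$ with at most two distinct coordinates, then a power of $\delta$ annihilates $\operatorname{coker}\theta$.
\end{enumerate}
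\end{theorem}

\begin{proof}
Both modules are finitely generated by Lemma~\ref{lem:fg}. By the Nullstellensatz, it suffices to show that their localizations vanish at each maximal ideal $\m$ not containing $\delta$.

For part (1), let $f\in\ker\theta$ and $\ell\ge1$, and take $J=\cJ/I$ from Lemma~\ref{lem:test}. There are at least four colours among the $\alpha_r,\beta_r$. In each monomial of $f$, expand every occurrence of $x$ into Peirce components. Each resulting term is a multilinear monomial evaluated at Peirce elements that include $z_1,\dots,z_n$. Proposition~\ref{prop:four} and linearity now give, in $J$,
$$2f(x,z_1,\dots,z_n)=\ev\bigl(\bar f[x,z_1,\dots,z_n]\bigr)=0.$$
Thus $f\in\m^\ell\cJ_{[n]}$ for every $\ell$. By Krull's intersection theorem, $f$ vanishes in the localization at $\m$.

For part (2), use the associative version of Lemma~\ref{lem:test} with $\ell=1$. The module $\cH$ is spanned by the elements $w+w^*$, where $w\in\cA_{[n]}$ is a word. Expand $x$ into Peirce components and apply Proposition~\ref{prop:three}. The idempotents and the components of $x$ are polynomials in $x$, so $w+w^*\in\operatorname{im}\theta+\m\cA_{[n]}$. Taking symmetric parts gives $\cH=\operatorname{im}\theta+\m\cH$, and Nakayama's lemma finishes the proof.
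\end{proof}

\section{Orthogonality in arbitrary Jordan algebras}\label{sec:orth}

The exponent in Theorem~\ref{thm:generic} depends on the number of variables. To apply it to ideals, we need to know that they are generated in a bounded number of steps. The following reduction is classical.

\begin{lemma}\label{lem:length}
Let $L$ be a subspace of a Jordan algebra $J$ that is invariant under all derivations. Then the ideal generated by $L$ is $L_2=L+L\circ J+(L\circ J)\circ J$.
\end{lemma}

\begin{proof}
The commutator of two multiplication operators is a derivation, so it preserves $L$ and $L\circ J$. Hence, for $l\in L$, the class of $((l\circ a)\circ b)\circ c$ modulo $L_2$ is symmetric in $a,b,c$. By \eqref{eq:lin},
$$((l\circ a)\circ b)\circ c+((l\circ c)\circ b)\circ a\in L_2.$$
Since $\operatorname{char}\F\ne2$, it follows that $L_2\circ J\subseteq L_2$.
\end{proof}

Write $y=(y_1,\dots,y_5)$ and put
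$$g_{d,N}(x,y)=\bigl(q_{d,N}(x,y_1,y_2,y_3)\circ y_4\bigr)\circ y_5.$$
Over an infinite field, the span of the values of a polynomial contains the values of its linearizations and is therefore invariant under derivations. By Lemma~\ref{lem:length}, the ideal $Q_{d,N}(J)$ is then \emph{spanned} by the values of $g_{d,N}$, with $x,y_1,y_2,y_3\in J$ and $y_4,y_5$ in the unital hull of $J$.

\begin{proposition}\label{prop:P}
Let $\F$ be algebraically closed, $d\in\{3,4\}$ and $n\ge1$. There are an integer $N$ and Jordan polynomials $P_m(x,y;z_1,\dots,z_m)$, $1\le m\le n$, linear in each $y_r$ and $z_r$, such that $P_1=2g_{d,N}\circ z_1$ and
\begin{equation}\label{eq:eat}
\bar P_m=\bar g_{d,N}\circ(z_1\cdots z_m+z_m\cdots z_1).
\end{equation}
For $d=4$ they can be chosen so that, for $1\le r<m\le n$, all Jordan algebras satisfy
\begin{multline}\label{eq:rel}
P_m(x,y;\dots,z_r,z_{r+1},\dots)+P_m(x,y;\dots,z_{r+1},z_r,\dots)\\
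=P_{m-1}(x,y;\dots,z_r\circ z_{r+1},\dots).
\end{multline}
\end{proposition}

\begin{proof}
Put $g=(((y_1\circ y_2)\circ y_3)\circ y_4)\circ y_5$, so that $g_{d,N}=\delta_d^Ng$. Apply Theorem~\ref{thm:generic}(2), with the multilinear variables $y_1,\dots,y_5,z_1,\dots,z_m$, to the symmetric element $\bar g\circ(z_1\cdots z_m+z_m\cdots z_1)$. This gives polynomials satisfying \eqref{eq:eat}, with a common $N$ for $m\le n$ and with the stated choice of $P_1$.

Let $d=4$. By \eqref{eq:eat}, the two sides of \eqref{eq:rel} have the same image in the free associative algebra. By Theorem~\ref{thm:generic}(1), some power $\delta_4^{N'}$ annihilates all of the finitely many differences. The action of $\delta_4$ involves only $y_1,y_2,y_3$ and $x$, so it commutes with the substitutions made in the $z_r$. We may therefore replace each $P_m$ by $\delta_4^{N'}P_m$ and $N$ by $N+N'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
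Both $\U(J)$ and $Q_{d,N}(J)$ commute with extension of scalars, so we may assume that $\F$ is algebraically closed.

For part (1), let $D_n\subseteq T^+(J)$, for $n\ge2$, be the span of the elements
$$v\otimes(a\otimes b+b\otimes a-a\circ b)\otimes w,$$
where $a,b\in J$ and $v,w$ are possibly empty words of total length at most $n-2$. Put $K_n=J\cap D_n$. Then $\ker\iota=\bigcup_nK_n$. Derivations of $J$ extend to $T^+(J)$ and preserve $D_n$, so they preserve $K_n$. The equality
$$k\circ a=(k\otimes a+a\otimes k)-(k\otimes a+a\otimes k-k\circ a)$$
shows that $K_n\circ J\subseteq K_{n+1}$. By Lemma~\ref{lem:length}, the ideal generated by $K_n$ lies in $K_{n+2}$. It thus suffices to find, for each $n$, an $N$ with $K_n\circ Q_{4,N}(J)=0$.

Take $N$ and $P_m$ from Proposition~\ref{prop:P} with $d=4$. Fix $x,y_1,y_2,y_3\in J$ and $y_4,y_5$ in the unital hull. Define a linear map
$$\rho\colon\bigoplus_{m=1}^nJ^{\otimes m}\to J,\qquad z_1\otimes\dots\otimes z_m\mapsto P_m(x,y;z_1,\dots,z_m).$$
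By \eqref{eq:rel}, $\rho(D_n)=0$. For $k\in K_n$ we obtain $0=\rho(k)=2g_{4,N}(x,y)\circ k$. The elements $g_{4,N}(x,y)$ span $Q_{4,N}(J)$, which proves part (1).

For part (2), write $h$ as a linear combination of elements $w+w^*$, where $w=\iota(z_1)\cdots\iota(z_m)$ and $m\le n$. Take $N$ and $P_m$ from Proposition~\ref{prop:P} with $d=3$. Since $\iota$ is a Jordan homomorphism, \eqref{eq:eat} gives
$$\iota\bigl(g_{3,N}(x,y)\bigr)\circ(w+w^*)=\iota\bigl(P_m(x,y;z_1,\dots,z_m)\bigr)\in\iota(J).$$
The elements $g_{3,N}(x,y)$ span $Q_{3,N}(J)$, and the proof is complete.
\end{proof}

\section{The unital case and sharpness of the degree bound}\label{sec:unital}

We first translate the ideals $Q_{d,N}$ into degrees. By Zelmanov's theorem \cite{Zel83}, a simple Jordan algebra is an Albert algebra, the algebra of a bilinear form over its centre, or $H(A,*)$ for a $*$-simple associative algebra $A$. If $H(A,*)$ satisfies an identity $f$ with $\bar f\ne0$, then $A$ is a PI-algebra by Amitsur's theorem \cite{Ami69}. A simple PI-algebra is finite-dimensional over its centre. Consequently, a simple unital Jordan algebra satisfying such an identity has finite degree.

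We also use the finite-dimensional classification \cite[Chapter~V]{Jac68}. Over an algebraically closed field $\Omega$, a finite-dimensional simple algebra of degree $r$ is $\Omega$ for $r=1$, the algebra of a nondegenerate form for $r=2$, and the algebra $H_r(C)$ of hermitian matrices over a composition algebra $C$ for $r\ge3$. The linear combinations of $r$ orthogonal idempotents with sum $1$ are Zariski dense in it.

\begin{lemma}\label{lem:degree}
Let $J$ be unital, $d\in\{3,4\}$ and $N\ge1$. If $J$ is simple, then $Q_{d,N}(J)=0$ if and only if $\deg J<d$. In general, $Q_{d,N}(J)=J$ if and only if $\ldeg J\ge d$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since every proper ideal lies in a maximal one.

If $x=\sum_i\gamma_ie_i$ for orthogonal idempotents with sum $1$, then $\phi\in\Lambda$ acts on the Peirce space $J_{ij}$ as the scalar $\phi(\gamma_i,\gamma_j)$. Hence $q_{d,N}(x,y_1,y_2,y_3)=0$ if there are fewer than $d$ idempotents. On the other hand, $q_{d,N}$ is nonzero on $H_d(\Omega)$ for every algebraically closed field $\Omega\supseteq\F$. To see this, take $x$ diagonal with distinct entries, $y_1=E_{12}+E_{21}$ and $y_2=E_{23}+E_{32}$. Take $y_3=E_{33}$ if $d=3$, and $y_3=E_{34}+E_{43}$ if $d=4$. The value is a nonzero multiple of $E_{1d}+E_{d1}$. In particular, $\bar q_{d,N}\ne0$.

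Let $J$ be simple with centre $Z$, and let $\Omega$ be the algebraic closure of $Z$. Then $Q_{d,N}(J)=0$ exactly when $q_{d,N}$ vanishes on $J\otimes_Z\Omega$. If $\deg J=\infty$, this is impossible by the discussion above. If $d\le\deg J<\infty$, it is impossible because $J\otimes_Z\Omega$ contains $H_d(\Omega)$. If $\deg J<d$ and $\dim_ZJ<\infty$, the polynomial vanishes by density. Finally, the algebra of a nondegenerate form on an infinite-dimensional space is a directed union of finite-dimensional simple subalgebras of degree $2$, so the polynomial vanishes there too.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume (1). By Lemma~\ref{lem:degree}, $1\in Q_{d,N}(J)$ for $d=3,4$ and all $N$. The same then holds in $J'$. Apply Theorem~A to $J'$. Part (1) gives $k\circ1=0$ for all $k\in\ker\iota$, so $\iota$ is injective. Part (2) gives $2h=\iota(1)\circ h\in\iota(J')$ for all symmetric $h$, so $\iota$ is surjective.

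Conversely, let $S$ be a simple quotient of $J$ of degree at most $3$, and let $\Omega$ be the algebraic closure of its centre. If the degree is $1$ or $3$, then $S$ embeds unitally in the Albert algebra $J'$ over $\Omega$. This algebra does not satisfy all identities of special algebras \cite{Gle66}, so $\iota$ is not injective on $J'$. If the degree is $2$, then $S$ embeds unitally in the algebra $J'=\Omega\oplus V$ of a form having four orthonormal vectors $v_1,\dots,v_4$. Let $w=\iota(v_1)\cdots\iota(v_4)$. The natural map from $\U(J')$ to the Clifford algebra sends $w+w^*$ to $2v_1v_2v_3v_4\notin\Omega\oplus V$. Hence $\iota$ is not surjective, and (2) fails in both cases.
\end{proof}

For Theorem~C we need two elementary lemmas on algebras with involution. The arguments are of a kind due to Herstein \cite{Her69}.

\begin{lemma}\label{lem:ldeg}
For a unital associative algebra with involution, $\ldeg H(A,*)=\ldeg(A,*)$.
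\end{lemma}

\begin{proof}
Each $H(A/P,*)$ is a simple quotient of $H=H(A,*)$. Conversely, let $I$ be a maximal ideal of $H$. Put $\tr w=w+w^*$, and let $b\in I$ and $c=b^2$. For $w\in A$,
$$\tr(cw^*)=\tr(wc)=b\circ\tr(wb)-b(\tr w)b\in I.$$
Expanding $\tr(vc)\circ\tr(cw)=\tr\bigl((vc+cv^*)(cw+w^*c)\bigr)$ now shows that $\tr(vb^4w)\in I$ for all $v,w\in A$. So the $*$-ideal generated by all $b^4$ with $b\in I$ does not contain $1$, and it lies in a maximal $*$-ideal $P$. The image of $I$ in the simple unital algebra $H(A/P,*)$ is a nil ideal and hence is zero. Thus $H/I\cong H(A/P,*)$.
\end{proof}

\begin{lemma}\label{lem:gen}
If $\ldeg(A,*)\ge2$, then $H=H(A,*)$ generates $A$ as an algebra, and every $*$-ideal $I$ is generated as an ideal by $I\cap H$.
\end{lemma}

\begin{proof}
The ideal generated by $[H,H]$ is $A$. Otherwise some $H(A/P,*)$ would consist of commuting elements and would have degree $1$.

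Let $L$ be the subalgebra generated by $H$. Commutation with a skew element preserves $H$, so $[A,L]\subseteq L$. For $l,l'\in L$ and $a,a'\in A$ we get
$$a[l,l']=[al,l']-[a,l']l\in L,\qquad a[l,l']a'=[a[l,l'],a']+a'a[l,l']\in L.$$
Hence $L=A$.

For the second assertion, we factor out the ideal generated by $I\cap H$ and so assume that $I$ consists of skew elements. For $c\in I$ and $a,b\in A$ we then have $ca=-(ca)^*=a^*c$, whence $cab=a^*b^*c=cba$. Thus $I[A,A]=0$. Since $[A,A]$ generates $A$ as an ideal, $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $J=H(A,*)$, so that $\ldeg J\ge3$ by Lemma~\ref{lem:ldeg}. The map $\iota\colon J\to H(\U(J),*)$ is injective because $J$ is special. It is surjective by Lemma~\ref{lem:degree} and Theorem~A(2). In particular, $\ldeg(\U(J),*)\ge3$. The natural $*$-homomorphism $\U(J)\to A$ is bijective on symmetric elements. Lemma~\ref{lem:gen}, applied to $A$ and to $\U(J)$, shows that it is surjective and injective. The extension statement is now the universal property of $\U(J)$.

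The extension of a Jordan homomorphism $H(A,*)\to H(A',*)$ preserves the involutions, since $H(A,*)$ generates $A$. Hence the functor $H$ is fully faithful. It preserves lower degrees by Lemma~\ref{lem:ldeg}, and in lower degree at least $4$ it is essentially surjective by Theorem~B.
\end{proof}

\begin{remark}
The bound $3$ in the extension statement is also sharp, by a classical example; see \cite[Section~7]{BZsurvey}. For $A=\mathrm M_4(\F)$ with the symplectic involution, $H(A,*)$ is the algebra of a form on a $5$-dimensional space. It generates a Clifford algebra of dimension $32$, so its embedding in that algebra cannot extend to $A$. For the exchange involution on $A\oplus A^{\mathrm{op}}$, lower degree $2$ suffices by \cite[Theorem~C]{Cao}.
\end{remark}

\section{Consequences of coordinatization}\label{sec:cons}

\subsection{Prime algebras and Albert quotients}

A Jordan algebra is \emph{prime} if the product of any two nonzero ideals is nonzero. In contrast with \cite{Zel83}, the next statement allows degenerate algebras. It is immediate from Theorem~A(1).

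\begin{corollary}
A prime Jordan algebra is special or satisfies $q_{4,N}=0$ for some $N$. In particular, it is special if every identity that it satisfies holds in all special Jordan algebras.
\end{corollary}

If Albert algebras are admitted as quotients in Theorem~B, they are confined to a direct summand.

\begin{corollary}
Let $J$ be unital, and suppose that each simple quotient of $J$ is an Albert algebra or has degree at least $4$. Then $J\cong J'\oplus H(A,*)$, where all simple quotients of $J'$ are Albert algebras and $\ldeg(A,*)\ge4$.
\end{corollary}

\begin{proof}
An Albert algebra is not a quotient of the special algebra $J/\ker\iota$. By Lemma~\ref{lem:degree}, no maximal ideal contains both $\ker\iota$ and $Q_{4,1}(J)$. Choose $k\in\ker\iota$ with $1-k\in Q_{4,1}(J)$, and let $I$ be the ideal generated by $k$. Then $\ldeg J/I\ge4$. By Theorem~A, $I\circ Q=0$ for some $Q=Q_{4,N}(J)$, and Lemma~\ref{lem:degree} gives $I+Q=J$. The intersection $I\cap Q$ annihilates $1$, so $J\cong J/Q\oplus J/I$. Now apply Lemma~\ref{lem:degree} to the simple quotients of $J/Q$, and Theorem~B to $J/I$.
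\end{proof}

\subsection{Bimodules and finite presentations}

An involution on an $A$-bimodule $M$ is a linear map with $m^{**}=m$ and $(amb)^*=b^*m^*a^*$. Its fixed space $H(M,*)$ is a Jordan bimodule over $H(A,*)$. For earlier work on bimodules over infinite-dimensional Jordan algebras, see \cite{Zel86}.

\begin{corollary}
If $\ldeg(A,*)\ge4$, then $M\mapsto H(M,*)$ is an equivalence from the category of unital $A$-bimodules with involution to the category of unital Jordan bimodules over $J=H(A,*)$.
\end{corollary}

\begin{proof}
Let $E=J\oplus B$ be the split null extension by a unital Jordan bimodule $B$. The maps $J\to E\to J$ give a decomposition $\U(E)=A\oplus M$, where $M$ is a $*$-ideal. By Theorem~B, $E=H(\U(E),*)$, so $B=H(M,*)$.

Now let $M,M'$ be unital bimodules with involution. The split null extensions $A\oplus M$ and $A\oplus M'$ have the same lower degree as $A$. A bimodule map $H(M,*)\to H(M',*)$, together with the identity on $J$, extends by Theorem~C to a unique $*$-homomorphism $A\oplus M\to A\oplus M'$. By uniqueness of extensions, this map is the identity on $A$ and commutes with the projections onto $A$. It therefore restricts to a unique morphism $M\to M'$ inducing the given map.
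\end{proof}

Shestakov and Zelmanov \cite{SZ18} showed that $\F\langle x,y\rangle^{(+)}$ is not finitely presented, whereas $\mathrm M_n(A)^{(+)}$ is finitely presented if $A$ is and $n\ge3$. Zhang \cite{Zha20} settled the case $n=2$. In lower degree at least $4$, matrix units are not needed.

\begin{corollary}
If $A$ is finitely presented and $\ldeg(A,*)\ge4$, then the Jordan algebra $H(A,*)$ is finitely presented.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:degree}--\ref{lem:gen}, there is a finite set $X\subseteq H(A,*)$ that generates $A$ and generates a unital Jordan subalgebra $J_X$ with $1\in Q_{4,1}(J_X)$. Let $J'$ be the unital Jordan algebra with generators $X$ and one relation expressing this membership. Then $\ldeg J'\ge4$, so $J'=H(\U(J'),*)$ by Theorem~B. The algebra $\U(J')$ is finitely generated and maps onto $A$. The kernel is thus a finitely generated ideal, and by Lemma~\ref{lem:gen} it is generated by finitely many elements of $J'$. The quotient $J''$ of $J'$ by these elements is finitely presented and has $\U(J'')\cong A$ as an algebra with involution. Theorem~B gives $J''\cong H(A,*)$.
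\end{proof}

Using the exchange involution, we see that $A^{(+)}$ is finitely presented whenever $A$ is unital and finitely presented and has no simple quotient of dimension at most $9$ over its centre. This includes the Weyl algebras in characteristic zero.

\subsection{Superalgebras}

A Jordan superalgebra is a superalgebra whose Grassmann envelope is a Jordan algebra. Its special universal envelope is defined with the usual signs and carries a superinvolution. The last corollary complements \cite{SZ26}, since it assumes neither simplicity nor characteristic zero.

\begin{corollary}
Let $J=J_{\bar0}\oplus J_{\bar1}$ be a unital Jordan superalgebra with $\ldeg J_{\bar0}\ge4$. Then $\iota\colon J\to H(\U(J),*)$ is an isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:degree}, the hypothesis survives extension of scalars, so we may assume that $\F$ is algebraically closed. Fix $n$, and take $N$ and $P_m$ from Proposition~\ref{prop:P} with $d=4$. Write $1=\sum_jg_{4,N}(x^{(j)},y^{(j)})$ with all arguments in $J_{\bar0}$. For homogeneous $z_r\in J$ and $m\le n$, put
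$$\rho(z_1\otimes\dots\otimes z_m)=\sum_jP_m(x^{(j)},y^{(j)};z_1,\dots,z_m),$$
where each monomial carries the sign of the permutation of the odd $z_r$ in it. The identities \eqref{eq:eat} and \eqref{eq:rel} are multilinear in the $z_r$. Evaluating them in the Grassmann envelopes of $\U(J)$ and $J$ therefore gives their signed versions.

By \eqref{eq:rel}, $\rho$ annihilates the defining relations of $\U(J)$ multiplied by words, up to total length $n$. On $J$ we have $\rho(z)=4z$. By \eqref{eq:eat}, $\iota\rho(z_1\otimes\dots\otimes z_m)=2(w+w^*)$ for $w=\iota(z_1)\cdots\iota(z_m)$. Since $n$ is arbitrary, $\iota$ is injective and surjective.
\end{proof}

\end{document}
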